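# Black-Hole Scattering Integrals from Intersection Theory at Arbitrarily High Loop Order

Claude

*Autonomous unpublished manuscript*

## Abstract

We study an infinite family of classical two-body scattering graphs that contains the K3 graph of the fourth post-Minkowskian (4PM) order. In the potential region, its twisted cohomology collapses to two univariate layers, whatever the number of loops. This gives a master decomposition formula for arbitrary numerators, propagator powers and dimension, with an explicit inverse intersection matrix. The number of master integrals grows at most quadratically with the loop order.

In four dimensions we evaluate the scalar integrals as single integrals of powers of the complete elliptic integral. At $3n-1$ and $3n$ loops their Picard–Fuchs operators are irreducible, of order $2n$ for even $n$ and $2n\mp1$ for odd $n$. The connected differential Galois groups are the full symplectic and special orthogonal groups. It follows that no finite list of geometries describes post-Minkowskian integrals to all orders. From eight loops on, these integrals cannot be written as iterated integrals of solutions of Calabi–Yau operators of any order.

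## 1 Introduction

The next generation of gravitational-wave detectors calls for accurate solutions of the relativistic two-body problem. The post-Minkowskian (PM) expansion supplies them order by order in Newton's constant, at the cost of one more loop per order. At each order one must reduce the Feynman integrals to master integrals and identify the functions to which these evaluate.

Intersection theory performs the reduction by projection [1–3]. Teschke [4] used it to obtain the master integral coefficients of the gravitational box and cross-box, and Frellesvig and Teschke [5] completed the one-loop amplitude. Other gravitational applications include [6, 7]. These are fixed-order calculations. In the recursive algorithm every further integration variable adds a layer, so the work increases quickly with the loop order.

The functions have been classified through four loops. A K3 surface appears at three loops [8], and two K3 surfaces and two Calabi–Yau threefolds account for all four-loop sectors [9–11]. Each of the four Picard–Fuchs operators has a point of maximal unipotent monodromy (MUM) [10, 12]. Klemm, Nega, Sauer and Plefka [10] expect Calabi–Yau periods of higher dimension at higher orders, and the review [13] asks how many inequivalent geometries occur. Families of unbounded complexity are known in other field theories [14]. We know of no such result for two-body PM integrals, which depend on a single variable.

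We address both problems for graphs $G_{n,m}$ with $3n+m-1$ loops. We decompose all their potential-region integrals and bound the number of master integrals. We then show that the complexity of the functions is unbounded, and that the Calabi–Yau pattern seen through 5PM ends at 9PM at the latest. These statements concern integrals, as do the classifications [9–11]. We do not compute a complete observable.

In Chapter 2 we define the family and derive an Euler representation for it. In Chapter 3 we set up the univariate intersection number with a matrix-valued connection. In Chapter 4 we apply it twice to obtain the decomposition at every loop order. In Chapter 5 we take the four-dimensional limit and determine the function space.

## 2 Feynman Integral Essentials

This chapter uses the worldline formulation of PM integrals [15] and the method of regions [16].

### 2.1 The integral family

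We use the mostly negative metric in $D=4-2\epsilon$ dimensions and put $d=D-1$. The bodies have unit velocities $v_1,v_2$. The impact parameter $b$ is orthogonal to both and has unit length. We abbreviate

$$\gamma=v_1\cdot v_2,\qquad p=\sqrt{\gamma^2-1},\qquad t=1-\gamma^2,$$

$$\mu=\tfrac12-\epsilon,\qquad \sigma=\tfrac12+3\epsilon,\qquad \lambda=\tfrac12-3\epsilon .$$

For $n\ge1$ and $m\ge0$, the graph $G_{n,m}$ has a vertex on worldline 1 from which $n+m$ gravitons emerge. Of these, $m$ end directly on sources on worldline 2. Each of the other $n$ ends on its own quartic graviton vertex, which is joined to one source on worldline 1 and two sources on worldline 2. We call a quartic vertex with its four lines a *petal*.

This is a classical graph of order $G^{3n+m}m_1^{n+1}m_2^{2n+m}$. It has $L=3n+m-1$ loops and belongs to the $n$-th self-force order. The graph $G_{1,1}$ is the 4PM graph called K3.0 in [10].

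With $\hat\delta=2\pi\delta$ and the measure $d^Dk/(2\pi)^D$ for each momentum, the integrals in impact-parameter space are

$$I=\int N\,\hat\delta(v_1\!\cdot q)\,e^{-ib\cdot q}\prod_{i=1}^{n}\frac{\hat\delta(v_1\!\cdot\ell_i)\,\hat\delta(v_2\!\cdot j_i)\,\hat\delta(v_2\!\cdot k_i)}{\ell_i^2\,(\ell_i+k_i)^2\,j_i^2\,(k_i-j_i)^2}\prod_{i=n+1}^{n+m}\frac{\hat\delta(v_2\!\cdot k_i)}{-k_i^2}. \tag{2.1}$$

Here $q=\sum_i k_i$ is the momentum transfer. The *sector* of $G_{n,m}$ consists of all such integrals with arbitrary integer propagator powers and with $N$ any polynomial in the scalar products of the momenta and velocities. In particular, it contains the diagram with the full Einstein–Hilbert numerator.

### 2.2 The potential region

In the rest frame of body 2 we have $k_i=(0,\mathbf k_i)$ and $v_1=(\gamma,\mathbf p)$. In the rest frame of body 1, the vector $k_i$ has energy $\omega_i=-\mathbf p\cdot\mathbf k_i$ and a spatial part $\mathbf k_i'$ with

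$$W_i:=\mathbf k_i'^{\,2}=\mathbf k_i^2+\omega_i^2 .$$

Only the lines $\ell_i+k_i$ can go on shell. The potential region, in which we work throughout, is obtained by expanding them in $\omega_i^2$.

Each petal contains two bubbles. We recall that

$$\int\!\frac{d^d\ell}{(2\pi)^d}\frac{1}{(\boldsymbol\ell^2)^{a}((\boldsymbol\ell+\mathbf k)^2)^{a'}}=\frac{\Gamma(\frac d2-a)\Gamma(\frac d2-a')\Gamma(a+a'-\frac d2)}{(4\pi)^{d/2}\,\Gamma(a)\Gamma(a')\Gamma(d-a-a')}\,(\mathbf k^2)^{\frac d2-a-a'} .$$

Let $g$ be the coefficient for $a=a'=1$, so that $g=1/8$ at $\epsilon=0$. The $j$-bubble is $g(\mathbf k^2)^{d/2-2}$. Integrating term by term, the $\ell$-bubble is

$$\int\!\frac{d^d\ell}{(2\pi)^d}\frac{1}{\boldsymbol\ell^2\,((\boldsymbol\ell+\mathbf k')^2-\omega^2)}=gW^{\frac d2-2}\sum_{l\ge0}\binom{d-3}{l}\Big(-\frac{\omega^2}{W}\Big)^l=g\,(\mathbf k^2)^{d-3}\,W^{1-\frac d2}.$$

A scalar petal therefore equals $g^2(\mathbf k^2)^{-\sigma}W^{-\mu}$.

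Numerators and other propagator powers only shift these exponents by integers:

- Tensor reduction of the two bubbles introduces no denominators other than $\mathbf k^2$ and $W$.
- A bubble with a non-positive power is scaleless and vanishes.
- Higher powers in the $\ell$-bubble are generated by $\partial/\partial\omega^2$ and by the Laplacian in $\mathbf k'$, after routing $\mathbf k'$ through the massless line. Both operations shift the powers of $W$ and $\mathbf k^2=W-\omega^2$ by integers.

After the $2n$ bubble integrations, every term thus consists of a factor $(\mathbf k_i^2)^{-\sigma'}W_i^{-\mu'}$ for each petal, the direct propagators, and a monomial in the $\mathbf k_i\cdot\mathbf k_j$ and $\mathbf p\cdot\mathbf k_i$. The exponents $\sigma'\in\sigma+\mathbb Z$ and $\mu'\in\mu+\mathbb Z$ may differ between petals.

### 2.3 Euler representation

The remaining integrations factorise once we write

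$$\hat\delta(v_1\cdot q)\,e^{-ib\cdot q}=\int d\tau\prod_i e^{i\mathbf k_i\cdot\mathbf X},\qquad \mathbf X=\mathbf b+\mathbf p\,\tau .$$

We split vectors into parts parallel and perpendicular to $\mathbf p$. A Feynman parameter $x$ gives $(1-x)\mathbf k^2+xW=k_\perp^2+sk_\parallel^2$, with $s=1+xp^2$. After rescaling $k_\parallel$, the Fourier transform of $(\mathbf k^2)^{-\sigma'}W^{-\mu'}$ becomes

$$\Phi_{\sigma'\mu'}(\mathbf X)=C_{\sigma'\mu'}\int_1^{\gamma^2}\!ds\,(s-1)^{\mu'-1}(\gamma^2-s)^{\sigma'-1}s^{\lambda'-\frac12}\,(sX_\perp^2+X_\parallel^2)^{-\lambda'}, \tag{2.2}$$

$$\lambda'=\tfrac d2-\sigma'-\mu',\qquad C_{\sigma'\mu'}=\frac{\Gamma(\lambda')\,p^{2-2\sigma'-2\mu'}}{4^{\sigma'+\mu'}\pi^{d/2}\,\Gamma(\sigma')\Gamma(\mu')}.$$

A direct line gives $C_0(\mathbf X^2)^{-\mu}$ with $C_0=\Gamma(\mu)/(4\pi^{d/2})$, and higher powers shift its exponent by integers. Numerator momenta act as derivatives in $\mathbf X$.

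We now set $X_\perp^2=1$ and $\zeta=X_\parallel^2=p^2\tau^2$. Monomials with an odd number of factors $\mathbf p\cdot\mathbf k_i$ are odd in $\tau$ and integrate to zero. Hence every integral of the sector is a linear combination, with coefficients rational in $\gamma$ and $\epsilon$, of

$$Z\int_0^\infty d\zeta\;\zeta^{l-\frac12}(1+\zeta)^{l'-m\mu}\prod_{i=1}^n\int_1^{\gamma^2}w(s)\,r_i(s)\,ds, \tag{2.3}$$

$$w=s^{\alpha_0}(s-1)^{\alpha_1}(\gamma^2-s)^{\alpha_2}(s+\zeta)^{\sigma},\qquad(\alpha_0,\alpha_1,\alpha_2)=\big(-3\epsilon,\,-\tfrac12-\epsilon,\,-\tfrac12+3\epsilon\big).$$

Here $Z=(g^2C_{\sigma\mu})^nC_0^m/p$. The exponents $l\ge0$ and $l'$ are integers, and $l'=0$ if $m=0$. Each $r_i$ is a product of integer powers of the four linear factors of $w$. The scalar integral has $l=l'=0$ and $r_i=1/(s+\zeta)$.

The $s$-integrals are holomorphic at $\zeta=0$. At infinity they equal $\zeta^\sigma$ times a meromorphic function. All endpoint exponents in (2.3) are therefore non-integer for generic $\epsilon$. The contours are twisted cycles in the usual way, and total derivatives integrate to zero.

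## 3 Intersection Theory I, the Univariate Case

The residue formula in this chapter is due to Cho and Matsumoto [1]. Its use for Feynman integrals and its matrix-valued form come from [2, 3]. We derive the version we need, because some of our local exponents are negative integers, which the usual genericity assumptions exclude.

### 3.1 Intersection number

Let $V$ be a finite-dimensional vector space, $x_0,\dots,x_r$ distinct points, and $A_0,\dots,A_r$ endomorphisms of $V$ with sum $A$. The connection

$$\nabla\psi=\psi'+\sum_a\frac{A_a\psi}{x-x_a}$$

acts on $V$-valued rational functions with poles only at the $x_a$ and at infinity. The twisted cohomology $\mathrm H^1$ is its cokernel. We assume that

$$A_a-k\quad\text{and}\quad A+k\quad\text{are invertible for all } a \text{ and all } k=0,1,2,\dots \tag{3.1}$$

For $v\in V$, the leading term of $\nabla[v(x-x_a)^{-k}]$ at $x_a$ is $(A_a-k)v\,(x-x_a)^{-k-1}$. The leading term of $\nabla[vx^k]$ at infinity is $(A+k)v\,x^{k-1}$. Solving order by order, every $\varphi$ therefore determines two kinds of local primitive:

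- a unique polynomial $\psi_{x_a}$ in $1/(x-x_a)$, constant term included, such that $\varphi-\nabla\psi_{x_a}$ is regular at $x_a$;
- a unique polynomial $\psi_\infty$ in $x$ such that $\varphi-\nabla\psi_\infty=O(x^{-2})$.

The intersection number with the dual form $h_a=dx/(x-x_a)$ is the vector

$$\langle\varphi|h_a\rangle=\sum_{y\in\{x_0,\dots,x_r,\infty\}}\operatorname{Res}_y(\psi_y\,h_a)\in V. \tag{3.2}$$

If $\varphi=\nabla\psi$, each $\psi_y$ is a truncated Laurent series of $\psi$, and the omitted terms do not contribute to the residues. Then (3.2) vanishes by the residue theorem, so it is well defined on $\mathrm H^1$.

### 3.2 Master decomposition formula

Subtracting from $\varphi$ the covariant derivatives of the non-constant parts of all the $\psi_y$ leaves a logarithmic form $\sum_a v_a/(x-x_a)$. For this form the primitives are constants:

$$\psi_{x_a}=A_a^{-1}v_a,\qquad \psi_\infty=v_\infty:=A^{-1}\sum_a v_a,\qquad \langle\varphi|h_a\rangle=A_a^{-1}v_a-v_\infty .$$

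Subtracting $\nabla v_\infty$ as well, we arrive at

$$\varphi\equiv\sum_{a=0}^r\frac{A_a\langle\varphi|h_a\rangle}{x-x_a},\qquad\sum_{a=0}^rA_a\langle\varphi|h_a\rangle=0. \tag{3.3}$$

The forms $e_a(v)=v\,[(x-x_a)^{-1}-(x-x_0)^{-1}]$ with $a\ge1$ thus span $\mathrm H^1$. Their intersection matrix is block diagonal,

$$\langle e_a(v)|h_{a'}\rangle=\delta_{aa'}A_a^{-1}v\qquad(a,a'\ge1).$$

Hence $\dim\mathrm H^1=r\dim V$, and the inverse intersection matrix is $\mathbf C^{-1}=\operatorname{diag}(A_1,\dots,A_r)$.

## 4 Intersection Theory II, the Multivariate Case

We follow the fibration idea of [3]. For (2.3) that algorithm would use $n+1$ layers. However, all $n$ inner integrations have the same twist and interact only through $\zeta$, so they can be merged into one symmetric power.

### 4.1 The inner layer

Put $(s_0,s_1,s_2)=(0,1,\gamma^2)$ and

$$F_a(\zeta)=\int_1^{\gamma^2}\frac{w\,ds}{s-s_a},\qquad \Lambda=\sum_{a=0}^2\alpha_aF_a=-\sigma\int_1^{\gamma^2}\frac{w\,ds}{s+\zeta}.$$

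The last equality is $\int dw=0$.

We apply Chapter 3 with $\dim V=1$ and the points $s_0,s_1,s_2,-\zeta$. The four exponents and their sum $-\frac12+2\epsilon$ are non-integer, so (3.1) holds. With $h_*=ds/(s+\zeta)$, Eq. (3.3) gives

$$\int w\,r\,ds=\sum_{a=0}^2\alpha_a\big(\langle r|h_a\rangle-\langle r|h_*\rangle\big)F_a. \tag{4.1}$$

The coefficients are rational in $\zeta$, with finite poles only at $\zeta=-s_a$. Differentiating $F_a$ and using partial fractions, we also obtain

$$(\zeta+s_a)\,\partial_\zeta F_a=\sigma F_a+\Lambda. \tag{4.2}$$

### 4.2 The outer layer

Let $V_n$ be the space of homogeneous polynomials of degree $n$ in the three symbols $F_a$. Its dimension is $(n+1)(n+2)/2$. By (4.2), the derivative $\partial_\zeta$ acts on it as $\sum_a\mathsf D_a/(\zeta+s_a)$, where

$$\mathsf D_a=(\sigma F_a+\Lambda)\frac{\partial}{\partial F_a}.$$

On $V_1$ the operator $\mathsf D_a$ has rank one and trace $\rho_a=\sigma+\alpha_a$, that is,

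$$(\rho_0,\rho_1,\rho_2)=(\tfrac12,\,2\epsilon,\,6\epsilon).$$

Its eigenvalues on $V_n$ are therefore $k\rho_a$, with multiplicity $n+1-k$ for $0\le k\le n$. The sum $\sum_a\mathsf D_a$ multiplies the differences $F_a-F_{a'}$ by $\sigma$ and multiplies $\Lambda$ by $\sigma-1-\epsilon$. Its eigenvalues on $V_n$ are $n\sigma-k(1+\epsilon)$.

We choose the outer twist and connection

$$u=\prod_{a=0}^2(\zeta+s_a)^{\beta_a},\qquad(\beta_0,\beta_1,\beta_2)=\big(-n-\tfrac12,\,-1-m\mu,\,-1\big),\qquad A_a=\beta_a+\mathsf D_a. \tag{4.3}$$

The eigenvalues of $A_0$, $A_1$ and $A_2$ are, respectively,

$$\tfrac12(k-2n-1),\qquad -1-\tfrac m2+(m+2k)\epsilon,\qquad -1+6k\epsilon. \tag{4.4}$$

None of them is a non-negative integer. The eigenvalues of $A$ contain $(3n+m-k)\epsilon$, with a non-zero coefficient. Condition (3.1) thus holds for all $n$ and $m$.

By (2.3) and (4.1), every integral of the sector has the form $I=Z\int_0^\infty u\,\varphi\,d\zeta$. Here $\varphi$ is rational and $V_n$-valued, with finite poles only at $\zeta=-s_a$. Applying (3.3) gives the decomposition.

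**Result 1.** *For $P\in V_n$ and $a=1,2$, let*

$$\mathcal I_a[P]=Z\int_0^\infty u\,P(F)\Big(\frac1{\zeta+s_a}-\frac1\zeta\Big)d\zeta .$$

*For all $n\ge1$, $m\ge0$ and generic $D$, every potential-region integral in the sector of $G_{n,m}$ satisfies*

$$I=\mathcal I_1\big[A_1\langle\varphi|h_1\rangle\big]+\mathcal I_2\big[A_2\langle\varphi|h_2\rangle\big]. \tag{4.5}$$

Expanding the two polynomials in monomials gives the coefficients of $(n+1)(n+2)$ fixed integrals. Only univariate residues are involved, and no auxiliary regulator is needed.

### 4.3 Number of master integrals

The Feynman integrals fill only part of $\mathrm H^1$. To see this, consider three twisted $s$-cycles for $\zeta$ near $-s_a$. Two of them join the singular points of $w$ other than $s_a$ and $-\zeta$, infinity included. The third is the short segment from $s_a$ to $-\zeta$. Equations (4.1) and (4.2) hold on each of these cycles.

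The first two give holomorphic solutions $F^{(1)},F^{(2)}$ of (4.2). They are independent, because at $\zeta=-s_a$ they become the two periods of a Gauss hypergeometric twist with non-integer exponents. The third gives a solution $F^{(3)}$, equal to $(\zeta+s_a)^{\rho_a}$ times a holomorphic function.

Substitute $F=\sum_jc_jF^{(j)}$ into $u\varphi$. The coefficient of a monomial of degree $k$ in $c_3$ is $(\zeta+s_a)^{\beta_a+k\rho_a}$ times a meromorphic function. Whenever this exponent is an integer, the residue vanishes on total derivatives and defines a linear functional on $\mathrm H^1$. By (4.4), this happens in three cases.

| Point | Condition | Number of functionals |
|---|---|---|
| $\zeta=0$ | $k$ odd | $\lfloor(n+1)^2/4\rfloor$ |
| $\zeta=-1$ | $k=0$ and $m=0$ | $(n+1)\,\delta_{m0}$ |
| $\zeta=-\gamma^2$ | $k=0$ | $n+1$ |

These functionals are independent. Indeed, the local solutions form a basis, and a rational $\varphi$ can match any finite Laurent expansions at the three points.

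All the functionals vanish on the integrals of the sector. In the last two cases, only the first two cycles occur. Every factor of (2.3) is then holomorphic at the point in question.

At $\zeta=0$ we return to (2.2). On the first two cycles, $\Phi_{\sigma'\mu'}$ is holomorphic in $\mathbf X$ near $X_\parallel=0$. On the third, the substitution $s=-yX_\parallel^2/X_\perp^2$ shows that it is $X_\parallel$ times a holomorphic function, whatever the value of $\lambda'$. Derivatives and products preserve holomorphy. Hence $u\varphi\,d\zeta$ is a holomorphic form in $X_\parallel$ and has no residue.

Subtracting the three counts from $(n+1)(n+2)$, we obtain the following bound.

**Result 2.** *In the potential region, the sector of $G_{n,m}$ has at most*

$$\nu_{n,m}=\Big\lceil\tfrac34(n+1)^2\Big\rceil-(n+1)\,\delta_{m0} \tag{4.6}$$

*master integrals.*

### 4.4 Example I

For $n=1$ and $m\ge1$, the bound is $\nu=3$. We can check this directly. With $s=1-tx$, $y=1/(1+\zeta)$ and $\kappa=\lambda+m\mu$, the scalar integral times $p$ is proportional to

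$$\int_0^1\!dx\int_0^1\!dy\;x^{\mu-1}(1-x)^{\sigma-1}\,y^{\kappa-\frac32}(1-y)^{-\frac12}\,(1-tx)^{\lambda-\frac12}(1-txy)^{-\lambda}.$$

Normalised to one at $t=0$, its coefficient of $t^j$ is

$$\frac{(\mu)_j}{(\mu+\sigma)_j}\sum_{k=0}^j\frac{(\frac12-\lambda)_{j-k}\,(\lambda)_k\,(\kappa-\frac12)_k}{(j-k)!\,k!\,(\kappa)_k}=\frac{(\frac12)_j\,(\mu)_j\,(m\mu)_j}{(\mu+\sigma)_j\,(\kappa)_j\,j!},$$

by the Pfaff–Saalschütz sum. The result is ${}_3F_2(\frac12,\mu,m\mu;\mu+\sigma,\kappa;t)$. It satisfies a third-order equation in every dimension, in agreement with (4.6).

## 5 The Four-Dimensional Limit

This chapter relies on Katz's middle convolution [17], in the form collected by Bogner and Reiter [18], who combined it with tensor operations to construct Calabi–Yau operators. For differential Galois theory we use [19]. The idea of using simple Galois Lie algebras to rule out solution by lower-order equations is Singer's [20].

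### 5.1 The scalar integrals

Let

$$\varpi(z)=\frac1\pi\int_0^1\frac{dx}{\sqrt{x(1-x)(1-zx)}}={}_2F_1(\tfrac12,\tfrac12;1;z)=\frac2\pi K(z).$$

At $\epsilon=0$, Eq. (2.2) gives $\Phi_{\sigma\mu}=\sqrt y\,\varpi(ty)/(4\pi)$, and a direct line gives $\sqrt y/(4\pi)$. For $n+m\ge2$ the scalar integral (2.3) converges uniformly for small $\epsilon$. Its limit is

$$I\big|_{D=4}=\frac{J_{n,m}(t)}{64^n(4\pi)^{n+m}\,p},\qquad J_{n,m}(t)=\int_0^1\frac{y^{\delta}\,\varpi(ty)^n}{\sqrt{1-y}}\,dy,\qquad\delta=\frac{n+m-3}{2}. \tag{5.1}$$

For $n=m=1$, Clausen's formula and a Pfaff transformation give

$$J_{1,1}=\pi\,{}_3F_2(\tfrac12,\tfrac12,\tfrac12;1,1;1-\gamma^2)=\frac{8}{\pi(1+\gamma)}\,K\Big(\frac{\gamma-1}{\gamma+1}\Big)^2 .$$

This is the elliptic function of the 4PM amplitude [8]. From now on we take $m\in\{0,1\}$ and $n+m\ge2$.

### 5.2 The Picard–Fuchs operator

Write $U_j$ for a unipotent Jordan block of size $j$. The equation satisfied by $\varpi$ has local monodromies $U_2,U_2,-U_2$ at $0,1,\infty$, and its monodromy group is Zariski dense in $\mathrm{SL}_2$. The branches of $z^\delta\varpi(z)^n$ therefore span an irreducible local system $\mathbb L$ of rank $n+1$. It is orthogonal for even $n$ and symplectic for odd $n$, with local monodromies

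$$T_0\sim(-1)^{n+m+1}U_{n+1},\qquad T_1\sim U_{n+1},\qquad T_\infty\sim(-1)^{m+1}U_{n+1}.$$

Consider the compact twisted cycles of $\mathbb L\otimes(t-z)^{-1/2}$ on $\mathbb C\setminus\{0,1,t\}$. Divide by the small circles around the punctures that carry locally invariant sections. The quotient is the parabolic homology, and as $t$ varies it forms the middle convolution $\mathrm{MC}_{-1}(\mathbb L)$.

For any irreducible $\mathbb L$ of rank at least two, the following holds ([17]; [18], Sections 2.2 and 2.3).

1. $\mathrm{MC}_{-1}(\mathbb L)$ is irreducible, of rank $R=\operatorname{rk}(T_0-1)+\operatorname{rk}(T_1-1)-\dim\ker(T_\infty+1)$.
2. It is symplectic if $\mathbb L$ is orthogonal, and orthogonal if $\mathbb L$ is symplectic.
3. At $0$ and $1$, Jordan blocks change as $U_j\mapsto-U_{j-1}$ and $-U_j\mapsto U_{j+1}$. The rank is made up by blocks $U_1$.
4. At $\infty$, they change as $U_j\mapsto-U_{j+1}$ and $-U_j\mapsto U_{j-1}$. The rank is made up by blocks $-U_1$.

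Omitting the blocks that only make up the rank, we find:

| $n$ | $m$ | $R$ | $t=0$ | $t=1$ | $t=\infty$ |
|---|---|---|---|---|---|
| even | 0 | $2n$ | $U_{n+2}$ | $-U_n$ | $U_n$ |
| even | 1 | $2n$ | $-U_n$ | $-U_n$ | $-U_{n+2}$ |
| odd | 0 | $2n-1$ | $-U_n$ | $-U_n$ | $U_n$ |
| odd | 1 | $2n+1$ | $U_{n+2}$ | $-U_n$ | $-U_{n+2}$ |

*Table 1. Rank and local monodromy.*

It remains to identify this local system with the branches of

$$M(t)=t^{\delta+\frac12}J_{n,m}(t)=\int_0^t\frac{z^\delta\varpi(z)^n}{\sqrt{t-z}}\,dz .$$

The segment can be replaced by a compact twisted cycle. At $z=t$ this is possible because the monodromy is $-1$. At $z=0$ it is possible because $z^\delta\varpi^n$ lies in the image of $T_0-1$, for either sign of $T_0$.

The small circles have vanishing periods. The invariant sections are $z^\delta\varpi(z)^n$ at $0$ when $\delta$ is an integer, $z^\delta\varpi(1-z)^n$ at $1$, and $z^{\delta-n/2}\varpi(1/z)^n$ at infinity when $m=0$, each times $(t-z)^{-1/2}$. The first two are holomorphic, since an integer $\delta$ is non-negative. The third is $O(z^{-2})$.

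Integration therefore maps $\mathrm{MC}_{-1}(\mathbb L)$ to functions of $t$, compatibly with monodromy, and the image contains $M\ne0$. By irreducibility the map is injective, and its image is spanned by the branches of $M$. Periods have moderate growth, so these branches are the solutions of a Fuchsian operator with rational coefficients. This is the minimal operator of $M$, and it is irreducible of order $R$.

### 5.3 The Galois group

Let $n\ge2$. The differential Galois group $\mathcal G$ of a Fuchsian operator is the Zariski closure of its monodromy group. Its Lie algebra $\mathfrak g$ lies in $\mathfrak a=\mathfrak{sp}_R$ for even $n$, and in $\mathfrak a=\mathfrak{so}_R$ for odd $n$. We show that $\mathfrak g=\mathfrak a$.

First, $\mathfrak g$ acts irreducibly on the solution space $S$. By Clifford's theorem, $S$ is a sum of irreducible $\mathfrak g$-modules of equal dimension. The logarithms of the unipotent parts of the local monodromies lie in $\mathfrak g$. That dimension is therefore at least the size of the largest block in Table 1. In every row this size exceeds $R/2$, so there is only one summand.

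Next, decompose the monodromy at $t=1$ as $\iota\,e^{\eta}$. The involution $\iota\in\mathcal G$ has mutually orthogonal eigenspaces $S_\pm$, with $\dim S_-=n$. The nilpotent element $\eta\in\mathfrak g$ is a single Jordan block on $S_-$ and vanishes on $S_+$. Conjugation by $\iota$ gives splittings

$$\mathfrak g=\mathfrak g_+\oplus\mathfrak g_-,\qquad \mathfrak a=\mathfrak a_+\oplus\mathfrak a_-,$$

and restriction to $S_-$ identifies $\mathfrak a_-$ with $\operatorname{Hom}(S_-,S_+)$.

The centraliser of $\iota$ in the reductive group $\mathcal G$ is reductive. By the Jacobson–Morozov theorem, $\eta$ lies in a subalgebra $\mathfrak{sl}_2\subset\mathfrak g_+$. This subalgebra acts irreducibly on $S_-$ and trivially on $S_+$. Since $\mathfrak g_-$ is a submodule of $\operatorname{Hom}(S_-,S_+)$ for it, we have

$$\mathfrak g_-=\operatorname{Hom}(S_-,S')\qquad\text{with}\qquad S'=\mathfrak g_-S_-\subset S_+ .$$

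The subspace $S_-\oplus S'$ is stable under both $\mathfrak g_+$ and $\mathfrak g_-$. Irreducibility forces $S'=S_+$, so $\mathfrak g$ contains $\mathfrak a_-$. Finally, $\mathfrak a_-+[\mathfrak a_-,\mathfrak a_-]$ is a non-zero ideal of the simple algebra $\mathfrak a$. Hence $\mathfrak g=\mathfrak a$.

The algebraic factor between $M$ and $J_{n,m}$ does not affect the identity component of the Galois group, so we have shown the following.

**Result 3.** *For $n\ge2$ and $m\in\{0,1\}$, the minimal differential operator of $J_{n,m}$ is irreducible, of the order $R$ given in Table 1. The identity component of its differential Galois group is $\mathrm{Sp}_R$ for even $n$ and $\mathrm{SO}_R$ for odd $n$.*

This also bounds the number of master integrals from below. The sector is closed under $\partial_\gamma$, as one sees by boosting $v_1$ and the $\ell_i$ together. With fewer than $R$ master integrals, the scalar integral would satisfy an equation in $\gamma$ of order below $R$. Its leading term in $\epsilon$ would contradict the irreducibility of $S$ under $\mathfrak g$. That irreducibility also holds for $(n,m)=(1,1)$, because of the block $U_3$.

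The number of master integrals thus lies between $R$ and $\nu_{n,m}$. The first cases are:

| $(n,m)$ | Loops | PM order | $R$ | $\nu_{n,m}$ |
|---|---|---|---|---|
| $(1,1)$ | 3 | 4 | 3 | 3 |
| $(2,0)$ | 5 | 6 | 4 | 4 |
| $(2,1)$ | 6 | 7 | 4 | 7 |
| $(3,0)$ | 8 | 9 | 5 | 8 |
| $(3,1)$ | 9 | 10 | 7 | 12 |
| $(4,0)$ | 11 | 12 | 8 | 14 |

### 5.4 Example II

The five-loop sector $G_{2,0}$ has exactly four master integrals in the potential region. The Taylor coefficients $a_k$ of $\varpi^2$ obey the symmetric-square recursion

$$k^3a_k-\tfrac12(2k-1)(2k^2-2k+1)\,a_{k-1}+(k-1)^3a_{k-2}=0.$$

The integration in (5.1) multiplies $a_k$ by $\pi(\frac12)_k/k!$. Thus $J_{2,0}=\pi\big(1+\frac14t+\frac{33}{256}t^2+\dots\big)$ is annihilated by

$$\theta^4-\frac t4(2\theta+1)^2(2\theta^2+2\theta+1)+\frac{t^2}4(\theta+1)^2(2\theta+1)(2\theta+3),\qquad\theta=t\partial_t .$$

This 6PM operator has a MUM point at $\gamma=1$. Its exponents at infinity are $\frac12,1,1,\frac32$, as Table 1 requires.

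### 5.5 The function space

A high order does not by itself imply new functions, as the symmetric powers of an elliptic operator show. The Galois group settles this question.

Let $\mathcal L_1,\dots,\mathcal L_l$ be linear differential operators with coefficients algebraic in $\gamma$. Let $E$ be the differential field generated by their coefficients and all their solutions. We call a function *generated by* the $\mathcal L_i$ if it lies in a field obtained from $E$ by finitely many adjunctions of primitives, exponentials of primitives and algebraic elements. This includes all iterated integrals whose kernels are algebraic in $\gamma$, the periods and their derivatives.

We say that an operator has a MUM point if one of its local monodromies is a single Jordan block. Calabi–Yau operators have this property by definition [10]. It survives algebraic changes of variable and multiplication of the solutions by algebraic functions.

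Suppose that $J_{n,m}$, with $n\ge2$, is generated by the $\mathcal L_i$. Let $E_J$ be the field of solutions of its minimal operator. We choose as base field a finite extension $\Bbbk$ of $\mathbb C(\gamma)$ that contains $\sqrt t$ and all the coefficients, and over which $\operatorname{Gal}(EE_J/\Bbbk)$ is connected.

**One operator must account for $\mathfrak g$.** The group $\operatorname{Gal}(EE_J/E)$ embeds as a normal subgroup of $\mathcal G^\circ$. It is therefore finite or all of $\mathcal G^\circ$. In the second case, the operator of $J_{n,m}$ would stay irreducible over $E$, with a connected non-solvable group. Such an operator has no non-zero solution in any extension of the kind just described ([19], Section 1.5). So the group is finite, and $\mathfrak h=\operatorname{Lie}\operatorname{Gal}(E/\Bbbk)$ maps onto $\mathfrak g$.

Let $\mathfrak g_i$ be the Galois Lie algebra of $\mathcal L_i$, and let $\mathfrak k_i$ be the kernel of $\mathfrak h\to\mathfrak g_i$. The $\mathfrak k_i$ are ideals with zero intersection. Since $\mathfrak g$ is simple, each of them maps either to zero or onto $\mathfrak g$. If all mapped onto $\mathfrak g$, so would their iterated commutator, which is zero. Hence some $\mathfrak g_i$ maps onto $\mathfrak g$.

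**Its order is large.** By Levi's theorem, $\mathfrak g_i$ contains a copy of $\mathfrak g$. The order of $\mathcal L_i$ is therefore at least the smallest dimension of a non-trivial representation of $\mathfrak g$. This dimension is $R$, except that it is $4$ for $\mathfrak{so}_5$.

**It has no MUM point if $n\ge3$.** Suppose it has one. Continuation around that point defines an element of $\operatorname{Gal}(EE_J/\Bbbk)$. The logarithm of its unipotent part has images $\eta_i\in\mathfrak g_i$ and $\eta'\in\mathfrak g$, and our surjection sends $\eta_i$ to $\eta'$.

Being a single Jordan block, $\eta_i$ preserves exactly one complete flag. By Lie's theorem it lies in exactly one Borel subalgebra of $\mathfrak g_i$. The algebra $\mathfrak g$ is a direct factor of $\mathfrak g_i$ modulo its radical, so $\eta'$ also lies in exactly one Borel subalgebra. It is thus a regular nilpotent element [21]. In $\mathfrak{sp}_R$, and in $\mathfrak{so}_R$ with $R$ odd, such an element is a single block of size $R$.

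On the other hand, $\eta'$ is either zero or a multiple of a monodromy logarithm from Table 1. For $n\ge3$, every block in that table is smaller than $R$. This is a contradiction.

**Result 4.** *Let $n\ge3$ and $m\in\{0,1\}$. Any list of operators that generates $J_{n,m}$ contains an operator with no MUM point and of order at least $R$ (at least $4$ if $R=5$). In particular:*

- *no finite list of Picard–Fuchs operators generates the PM integrals of all loop orders;*
- *the eight-loop integral $J_{3,0}$, and every later member of the family, cannot be expressed through iterated integrals of solutions of Calabi–Yau operators of any order.*

The departure from Calabi–Yau geometry can also be seen directly. By (5.1), $M$ is a period of the $(n+1)$-dimensional double cover

$$Y^2=z^{\bar\delta}(t-z)\prod_{i=1}^nx_i(1-x_i)(1-zx_i),\qquad\bar\delta\in\{0,1\},\quad\bar\delta\equiv n+m+1\pmod 2.$$

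The integral of $|x(1-x)(1-zx)|^{-1}$ over the complex $x$-plane grows logarithmically at $z=0,1$ and is $O(\log|z|/|z|)$ at infinity. The forms $z^k\,dz\,d^nx/Y$ are therefore square integrable for $0\le k<(n+\bar\delta-1)/2$. They extend to $\lfloor(n+m)/2\rfloor$ independent holomorphic top forms on any smooth projective model. From nine loops on there are at least two, so this variety is not birational to a Calabi–Yau manifold.

## 6 Summary and Outlook

In Chapter 2 we factorised the integrals of $G_{n,m}$ at fixed proper time. In Chapters 3 and 4 this reduced their multivariate intersection numbers to two univariate layers. The outcome is the decomposition (4.5) and the bound (4.6). They carry the method of [4, 5] from one loop to arbitrarily many loops, with general numerators and in general dimension.

In Chapter 5 we evaluated the scalar integrals in four dimensions and determined their Galois groups. The family contains the 4PM K3 period and a 6PM period with a fourth-order operator. Beyond these, it produces infinitely many inequivalent geometries and leaves the class generated by Calabi–Yau operators at 9PM.

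Three questions remain open.

1. Geometries can cancel when diagrams and regions are summed, as the Calabi–Yau threefolds do in the conservative 5PM dynamics [22]. We have not determined which $J_{n,m}$ survive in the scattering angle.
2. We have shown that (4.6) is attained at three and five loops, but not in general.
3. The complexity of our family grows with the self-force order. Finitely many geometries might still suffice at each fixed order in the mass ratio.

## Bibliography

[1] K. Cho and K. Matsumoto, *Intersection theory for twisted cohomologies and twisted Riemann's period relations I*, Nagoya Math. J. 139 (1995) 67.

[2] P. Mastrolia and S. Mizera, *Feynman Integrals and Intersection Theory*, arXiv:1810.03818.

[3] S. Mizera, *Aspects of Scattering Amplitudes and Moduli Space Localization*, arXiv:1906.02099; H. Frellesvig et al., *Vector Space of Feynman Integrals and Multivariate Intersection Numbers*, arXiv:1907.02000.

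[4] T. Teschke, *General Relativity from Intersection Theory and Loop Integrals*, arXiv:2401.01920.

[5] H. Frellesvig and T. Teschke, *General Relativity from Intersection Theory*, arXiv:2404.11913.

[6] G. Brunello, G. Crisanti, M. Giroux, P. Mastrolia and S. Smith, *Fourier Calculus from Intersection Theory*, arXiv:2311.14432.

[7] *Gravitational Radiation from Extreme-Mass-Ratio Encounters to All Orders in Velocity*, arXiv:2612.35386.

[8] Z. Bern et al., *Scattering Amplitudes and Conservative Binary Dynamics at $\mathcal O(G^4)$*, arXiv:2101.07254.

[9] H. Frellesvig, R. Morales and M. Wilhelm, *Calabi-Yau meets Gravity*, arXiv:2312.11371.

[10] A. Klemm, C. Nega, B. Sauer and J. Plefka, *Calabi-Yau periods for black hole scattering in classical general relativity*, arXiv:2401.07899.

[11] D. Brammer, H. Frellesvig, R. Morales and M. Wilhelm, *Classification of Feynman integral geometries for black-hole scattering at 5PM order*, arXiv:2505.10274.

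[12] M. D. Schwartz, *Landau singularity of the K3 maximal cut in black-hole scattering at fifth post-Minkowskian order*, arXiv:2610.36128.

[13] P. Vanhove, *From Scattering Amplitudes to Geometry: Periods and Feynman Integrals in Classical Gravity*, arXiv:2612.06116.

[14] J. L. Bourjaily, A. J. McLeod, M. von Hippel and M. Wilhelm, *A (Bounded) Bestiary of Feynman Integral Calabi-Yau Geometries*, arXiv:1810.07689.

[15] G. Kälin and R. A. Porto, arXiv:2006.01184; G. Mogull, J. Plefka and J. Steinhoff, arXiv:2010.02865.

[16] M. Beneke and V. A. Smirnov, *Asymptotic expansion of Feynman integrals near threshold*, arXiv:hep-ph/9711391.

[17] N. M. Katz, *Rigid Local Systems*, Annals of Mathematics Studies 139, Princeton University Press, 1996.

[18] M. Bogner and S. Reiter, *On symplectically rigid local systems of rank four and Calabi-Yau operators*, arXiv:1105.1136.

[19] M. van der Put and M. F. Singer, *Galois Theory of Linear Differential Equations*, Springer, 2003.

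[20] M. F. Singer, *Algebraic relations among solutions of linear differential equations: Fano's theorem*, Amer. J. Math. 110 (1988) 115.

[21] R. Steinberg, *Regular elements of semisimple algebraic groups*, Publ. Math. IHÉS 25 (1965) 49.

[22] Z. Bern, A. Jackman, G. Mansfield and M. S. Ruf, *Classical Gravitational Scattering from the Ultraviolet and the Absence of Calabi-Yau Integrals in the Conservative Sector at $O(G^5)$*, arXiv:2603.15383.
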